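\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand\ex{\mathbf{e}}
\newcommand\rn{\sqrt n}
\DeclareMathOperator\area{area}

\begin{document}
\title{Probabilizing $G$-Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diaconis and Hicks showed that the values of a random parking function fluctuate like a Brownian excursion, and asked about the parking functions of a general graph. We show that the excursion is universal. Under a spectral condition met by hypercubes and by all expanders of growing degree, the power sums of a random $G$-parking function have the same joint limit law as on the complete graph. On regular graphs that are high dimensional in a weaker sense, including all expanders of fixed degree, the limit is a linear image of one excursion plus an independent Gaussian vector. In bounded degree this describes all the height counts of the stationary abelian sandpile. On a random regular graph the total mass has a pure Airy limit, with an explicit constant. No symmetry of the graph is assumed.
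\end{abstract}

\section{Introduction}

Every connected graph has its own parking functions. They are equinumerous with its spanning trees, and they encode the steady state of the abelian sandpile. Diaconis and Hicks \cite[Section 7]{DH} close their study of the classical case by asking for a description of a random one. This paper determines how its values fluctuate on high-dimensional regular graphs.

\begin{defn}
Let $G=(V,E)$ be a connected simple graph with $n$ vertices and a sink $q\in V$. A \emph{$G$-parking function} is a map $\pi:V\setminus\{q\}\to\{0,1,\dots\}$ such that every nonempty $A\subseteq V\setminus\{q\}$ contains a vertex $v$ with more than $\pi_v$ neighbors outside $A$. Its \emph{area} is $|E|-n+1-\sum_v\pi_v$.
\end{defn}

\begin{example}
For the complete graph $K_n$, adding 1 to each value gives the classical parking functions of length $n-1$. If $G$ is $d$-regular, the configurations $d-1-\pi$ are the recurrent sandpiles \cite{Dhar,PS}. The generating function of the area is the Tutte polynomial $T_G(1,y)$, whatever the sink \cite{Merino}.
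\end{example}

Let $\ex$ be the standard Brownian excursion on $[0,1]$. Building on \cite{CM}, Diaconis and Hicks \cite[Section 5]{DH} prove that the empirical process of a uniform parking function converges to $\ex$. Thus on $K_n$, jointly for polynomials $\varphi$,
\begin{equation}\label{classical}
\frac1{\rn}\Big(\sum_v\varphi(\pi_v/n)-n\int_0^1\varphi\Big)\Longrightarrow-\int_0^1\varphi'(x)\,\ex(x)\,dx .
\end{equation}
The case $\varphi(x)=-x$ gives the Airy law $\int\ex$ for the area. On $K_n$ the parking condition says that a single path stays nonnegative. On a sparse graph it is not a condition on the empirical distribution at all, and independent uniform values may satisfy it with exponentially small probability. This raises three questions:
\begin{itemize}
\item Does the excursion survive on sparse graphs?
\item How do the numbers of vertices with $\pi_v=0,1,2,\dots$ fluctuate?
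\item Does the mass of a sandpile on an expander obey a central limit theorem?
\end{itemize}

Section~\ref{results} states the answers. Section~\ref{exact} writes a generating function of the values as a connection probability in a random directed graph, and splits it exactly into two factors. Section~\ref{walk} collects random walk estimates, and Section~\ref{factors} evaluates the factors. One is local and contributes a Gaussian. The other is, after a linear change of variables, asymptotically the same on all our graphs, so it can be read off from \eqref{classical}. Section~\ref{proofs} completes the proofs and Section~\ref{open} lists open problems.

\paragraph{Literature review}
The Airy law on $K_n$ appears in the analysis of linear probing \cite{FPV} and in the enumeration of connected graphs \cite{Spencer}. J\'arai \cite{Jarai} surveys sandpile heights on lattices and trees. The closest universality theorems concern the uniform spanning tree. It converges to the continuum random tree on high-dimensional transitive graphs \cite{PR,ANS} and on dense graphs \cite{AS}, and its diameter is of order $\rn$ without transitivity \cite{MNS}. Our hypothesis is of the same kind as theirs, and the division of a walk into nearly independent blocks comes from Peres and Revelle \cite{PR}. Those theorems do not determine the statistics considered here, which involve a correction of relative size $n^{-1/2}$ to a sum of order $n$.

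Our main tool is the cluster popping of Gorodezky and Pak \cite{GP}, a generalization of Wilson's algorithm \cite{Wilson}. See \cite{GJL} for the general theory and \cite{GH} for the depth-first implementation that we use.

\paragraph{Generating a random $G$-parking function}
We need the following form of Dhar's burning algorithm \cite{Dhar}. Fix an order on the ordered pairs of adjacent vertices. Initially only $q$ is burnt.
\begin{enumerate}
\item Take the first untested pair $(v,u)$ with $v$ unburnt and $u$ burnt.
\item Answer yes or no. If yes, burn $v$. Return to step 1.
\end{enumerate}
The sequences of answers that burn every vertex are in bijection with $G$-parking functions, with $\pi_v$ the number of no's at $v$. Indeed, the first vertex of $A$ to burn has more than $\pi_v$ neighbors outside $A$. Conversely, if we say yes at the $(\pi_v+1)$st test of each $v$, the fire can only stall at a set violating the definition. Answering according to a uniform spanning tree directed toward $q$ gives a uniform $\pi$.

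\section{The excursion is universal}\label{results}

From now on $G$ runs through a sequence of connected $d$-regular simple graphs with $n\to\infty$. The degree may depend on $n$. The sink is chosen uniformly from $V$, and then $\pi$ is chosen uniformly. Let $1=\mu_1>\mu_2\ge\dots\ge\mu_n$ be the eigenvalues of simple random walk, with orthonormal eigenvectors $u_i$. The \emph{gap} and the \emph{bubble} are
\[
\gamma=1-\mu_2,\qquad b=\max_{x\in V}\sum_{i=2}^n\Big(\frac{\mu_i}{1-\mu_i}\Big)^2u_i(x)^2 .
\]

\begin{defn}
The sequence is \emph{high dimensional} if $b$ is bounded and $\gamma\rn\to\infty$.
\end{defn}

\noindent Since $(\mu_2/\gamma)^2\le nb$, this holds whenever $b\to0$.

\begin{thm}[Universality]\label{thmA}
Suppose $b\to0$. There are constants $c_n(\varphi)$ such that, jointly for any finite set of polynomials $\varphi$,
\[
\frac1{\rn}\Big(\sum_v\varphi(\pi_v/d)-c_n(\varphi)\Big)\Longrightarrow-\int_0^1\varphi'(x)\,\ex(x)\,dx .
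\]
\end{thm}

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$, modulo constants.

\begin{thm}[High-dimensional graphs]\label{thmB}
Suppose the sequence is high dimensional, and fix $k\ge1$. Every subsequence has a further subsequence along which, for suitable constants $c_n(\varphi)$ and jointly for $\varphi\in\mathcal P_k$,
\[
\frac1{\rn}\Big(\sum_v\varphi(\pi_v/d)-c_n(\varphi)\Big)\Longrightarrow\xi(\varphi)-\int_0^1(T\varphi)'(x)\,\ex(x)\,dx .
\]
Here $\xi$ is a centered, possibly degenerate, Gaussian linear functional independent of $\ex$. The map $T:\mathcal P_k\to\mathcal P_k$ is linear and deterministic, does not increase degree, and satisfies $Tx=\sqrt\alpha\,x$ for some $\alpha\in(0,1]$.
\end{thm}

\begin{cor}
On a high-dimensional sequence, the total mass of the stationary sandpile is not asymptotically normal. If $d$ is fixed, every subsequence has a further subsequence along which the vector of height counts, centered and divided by $\rn$, converges to a Gaussian vector plus an independent nonzero linear image of $\ex$.
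\end{cor}

\noindent The first statement follows from Cram\'er's theorem on sums of independent variables, because $\int\ex$ is not normal. The second is the case $k=d-1$ of Theorem~\ref{thmB}.

\begin{thm}[Area on tree-like expanders]\label{thmC}
Fix $d\ge3$. Suppose $\gamma$ is bounded below and, for each $r$, all but $o(n)$ balls of radius $r$ are trees. Then for suitable constants $c_n$,
\[
\frac{\area(\pi)-c_n}{\rn}\Longrightarrow\sqrt{\frac{(d-2)^3}{d-1}}\int_0^1\ex(x)\,dx .
\]
\end{thm}

\begin{remarks}\leavevmode
\begin{enumerate}
\item We have $\sum_i\mu_i^2u_i(x)^2=1/d$, so $b\le1/(d\gamma^2)$. Thus Theorem~\ref{thmB} covers all regular expanders, and Theorem~\ref{thmA} covers those with $d\to\infty$, however slowly. On the hypercube $b=2^{-d}\sum_{i\ge1}\binom di(\frac{d-2i}{2i})^2\to0$. Tori of fixed dimension at least five are high dimensional. Theorem~\ref{thmC} applies to typical random $d$-regular graphs.
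\item Randomizing the sink makes no difference on transitive graphs, or for the area on any graph.
\item When $d\to\infty$ we treat polynomial test functions only, and do not prove uniform convergence of the empirical process. We also do not prove convergence of moments, so the centering constants are not identified with means.
\end{enumerate}
\end{remarks}

\section{Generating functions and cluster popping}\label{exact}

Throughout the proofs the sequence is high dimensional. Fix $m\ge2$ and let $\lambda=(\lambda_2,\dots,\lambda_m)\in[0,\lambda_0]^{m-1}$, where $\lambda_0$ is a sufficiently small constant. Write $|\lambda|=\sum\lambda_j$. Constants $c,C,\lambda_0>0$ depend only on $m$ and $\sup b$, and $n$ is large. To remove periodicity, let $p(x,y)$ be the walk that holds with probability $\eta=n^{-1/4}$ and otherwise takes a simple random walk step. Its $t$-step kernel is $p_t$, and ``walk'' always means this walk.

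\subsection{Extra arcs}

An \emph{instruction} at $v$ is a list of arcs out of $v$, whose heads are independent with law $p(v,\cdot)$. For $2\le j\le m$ it has $j$ arcs with probability $\lambda_j/\rn$, and is then called a \emph{mark}. Otherwise it has one arc. Given a set $B$ of \emph{roots}, give the other vertices independent instructions. Let $Z_\lambda(B)$ be the probability that every vertex has a directed path to $B$. Put
\[
w_j(i)=\Big(1-\frac{(1-\eta)i}d\Big)^j-\Big(1-\frac{(1-\eta)(i+1)}d\Big)^j,\qquad f_j=\frac{w_j}{w_1},
\]
and $g_\lambda=\sum_j\lambda_j(f_j-1)$. Then $f_j(i)$ is a polynomial of degree $j-1$ in $x=i/d$, with bounded coefficients and leading coefficient $j(\eta-1)^{j-1}$. If $d\to\infty$ it tends to $j(1-x)^{j-1}$.

\begin{lem}\label{burn}
$\displaystyle E\prod_{v\ne q}\Big(1+\frac{g_\lambda(\pi_v)}{\rn}\Big)=\frac{\sum_qZ_\lambda(\{q\})}{\sum_qZ_0(\{q\})}$.
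\end{lem}

\begin{proof}
Run the burning algorithm, saying yes to $(v,u)$ if $v$ has an arc to $u$. Everything burns exactly when every vertex has a path to $q$. A vertex with $j$ arcs gives $i$ no's followed by a yes with probability $w_j(i)$. Hence $Z_\lambda(\{q\})=w_1^{n-1}\sum_\pi\prod_v(1+g_\lambda(\pi_v)/\rn)$. The number of terms does not depend on $q$.
\end{proof}

\subsection{Small and large clusters}

A \emph{cluster} is a strongly connected set of non-roots that no arc leaves. Distinct clusters are disjoint, and every vertex reaches $B$ exactly when there is no cluster. A cluster is \emph{small} if it has at most $M$ vertices and \emph{large} otherwise, where $M=o(\rn)$ is fixed in Section~\ref{walk}. Let $Z^s_\lambda(B)$ be the probability that there is no small cluster. It is positive even for $B=\emptyset$, since $G$ has a cycle longer than $M$ (see the proof of Lemma~\ref{tail}).

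Give each non-root an infinite stack of independent instructions. To \emph{pop} a cluster is to discard the top instruction at each of its vertices. We use the basic fact about popping \cite{Wilson,GP,GJL}, both when all clusters are popped and when only small ones are. If configurations with nothing to pop have positive probability, then popping ends almost surely, and the collection $H$ of popped clusters does not depend on the order of popping. Moreover, the probability of popping $H$ and ending at $\sigma$ is $w(H)P(\sigma)$, where $w(H)$ is the product of the probabilities of the discarded instructions. For $B\ne\emptyset$, let $U_\lambda(B)$ be the probability that no large cluster occurs when all clusters are popped.

An \emph{exploration} finds clusters by depth-first search. It keeps a list of distinct vertices whose instructions have been \emph{read}. At each step it examines the next arc of the last listed vertex that has an unexamined arc.
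\begin{itemize}
\item If the head is a root, the exploration ends.
\item If the head is an unlisted non-root, it is appended and its instruction is read.
\item If the head is listed, the arc \emph{lands}. If this completes a cluster, the cluster is a terminal segment of the list. It is popped and removed. Its first vertex is then appended again and its new instruction is read.
\end{itemize}
Every listed vertex has a directed path to the vertex currently being examined.

View each arc as a \emph{particle} located at its head. The arcs of an instruction are the children of the particle that caused it to be read. After a pop, this is taken to be the last particle that landed at the vertex in question. The examined particles are then part of a branching random walk, and the descendants of a particle are independent of everything that precedes its reading. A \emph{jump} is the examination of a particle that is not a child of the previous one. It occurs only at a later arc of a mark, or after popping a cluster that contains a mark. Call marks and jumps \emph{interruptions}. Then
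\begin{equation}\label{interrupt}
\#\{\text{interruptions so far}\}\le(m+1)\,\#\{\text{marks so far}\},
\end{equation}
and between interruptions the list evolves by loop erasure of a walk.

Finally, let $v\in A\subseteq V\setminus B$. A \emph{branch} is an exploration started with one arc out of $v$, in which arcs may also land in $A$, and vertices of $A$ are never read or popped. It \emph{returns} if it runs out of arcs without meeting $B$. Run $j$ branches in turn, starting with $A=\{v\}$ and adding each final list to $A$. Let $r_j(v)$ be the probability that all return. Let $r_j^s(v)$ be the probability that all return, no large cluster is popped, and $|A|\le M$ at the end.

\begin{lem}\label{ident}
\textup{(a)} For $B\ne\emptyset$ we have $Z_\lambda(B)=Z^s_\lambda(B)U_\lambda(B)$, and $U_\lambda(B)$ increases with $B$.

\textup{(b)} Explore from a uniform vertex, with no roots. Let $A_t$ be the list at the $t$th reading, and $\tau$ the number of readings before a large cluster is popped. Then
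\begin{equation}\label{main}
\sum_qZ_\lambda(\{q\})=Z^s_\lambda(\emptyset)\;E\sum_{t=1}^{\tau}U_\lambda(A_t).
\end{equation}

\textup{(c)} With $\bar r=r_1+\sum_k\lambda_k(r_k-r_1)/\rn$,
\begin{equation}\label{deriv}
\frac{\partial}{\partial\lambda_j}\log Z_\lambda(B)=\frac1{\rn}\sum_{v\notin B}\frac{r_1(v)-r_j(v)}{1-\bar r(v)}.
\end{equation}
The same holds with $Z^s$ and $r^s$, and then $B$ may be empty.
\end{lem}

\begin{proof}
(a) Let $\Sigma$ be the sum of $w(H)$ over all possible $H$ made of small clusters. Popping only small clusters gives $1=\Sigma Z^s$. Popping all clusters gives $U=\Sigma Z$. A pop that is legal with more roots is legal with fewer, which gives monotonicity.

(b) Independently replace each instruction, with probability $z$, by one that makes its vertex a root. Part (a) still applies. Its left side is $z\sum_qZ_\lambda(\{q\})+O(z^2)$. If the first root appears at reading $t$, every vertex of $A_t$ reaches it and acts as a root from then on. So the probability of no large pop is $\sum_tz(1-z)^{t-1}E[U_{\lambda,z}(A_t);t\le\tau]$. Divide by $z$ and let $z\to0$, using $E\tau<\infty$ from Lemma~\ref{tail}.

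(c) Given that $v$ has $j$ arcs, the probability of no cluster is $Z_\lambda(B\cup\{v\})(1-r_j(v))$. Indeed, popping with $v$ as a root samples the other instructions conditionally on their forming no cluster, and $v$ then lies in a cluster exactly when all its branches return. Differentiate the law of each instruction in turn. The proof for $Z^s$ is the same, because a vertex that reaches a large cluster lies in no small one.
\end{proof}

\section{Random walk at the scale $\rn$}\label{walk}

\subsection{Blocks}

\begin{lem}\label{mix}
There is $L=o(\rn)$ such that $\varepsilon_n=\sup_{t\ge L}\max_{x,y}|np_t(x,y)-1|\to0$ and $\theta_n=\max_{x,y}\sum_{t=1}^{2L}tp_t(x,y)$ is bounded. If $b\to0$, then $\theta_n\to0$ and $d\to\infty$.
\end{lem}

\begin{proof}
The eigenvalues of $p$ are $\nu_i=\eta+(1-\eta)\mu_i$. For $s=1-1/h$ with $h\ge2$,
\[
\sum_{t\ge0}(t+1)s^tp_t(x,x)=\frac{h^2}n+\sum_{i\ge2}\frac{u_i(x)^2}{(1-s\nu_i)^2}\le\frac{h^2}n+\frac{(1+\sqrt b)^2}{(1-\eta)^2}.
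\]
Removing the term $t=0$ gives
\begin{equation}\label{bubble}
\sum_{t=1}^h(t+1)p_t(x,x)\le4\Big(\frac{h^2}n+\frac{(1+\sqrt b)^2}{(1-\eta)^2}-1\Big).
\end{equation}
Since $p_t(x,x)$ decreases along even $t$, it is at most $C/t^2$ for even $t\le\rn$. The absolute gap $\gamma_*$ of $p$ satisfies $\gamma_*\rn\to\infty$. So $|np_{2t}(x,y)-1|\le Cnt^{-2}e^{-\gamma_*t}\to0$ when $t/\rn\to0$ slowly enough, and the bound persists at later times. This gives $L$. The claims about $\theta_n$ follow from \eqref{bubble} and $p_t(x,y)^2\le p_{2\lfloor t/2\rfloor}(x,x)\,p_{2\lceil t/2\rceil}(y,y)$. Finally, $\theta_n\ge(1-\eta)/d$.
\end{proof}

Choose $M$ with $L\ll M\ll\rn$. Ignoring rounding, put
\[
N=(\varepsilon_n+M/\rn)^{-1/10},\qquad W=\rn/N,
\]
so that $M\ll W\ll\rn$. A \emph{coincidence} is a pair of particles at the same vertex. It is \emph{long} if their distance in the family tree exceeds $L$, or if they belong to different trees. A \emph{block} is a stationary walk $\omega_1,\dots,\omega_W$. A time $s\in(L,W-L]$ is a \emph{cut time} if $\omega[s-L,s]$ and $\omega(s,s+L]$ are disjoint. The \emph{core} is the loop erasure of the block between its first and last cut times. For independent blocks $\omega,\omega'$ put
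\[
\alpha_n=\frac n{W^2}\,P(\omega'\text{ meets the core of }\omega)\le1 .
\]

Now follow a block by a mark with $j$ arcs, and continue each arc as an independent walk for $W$ steps. Explore these walks in order. A walk \emph{escapes} if it never lands on a vertex that was listed when it began. Otherwise we stop it at the first such landing. Let $\beta_{ji}$ be the probability that exactly $i$ walks escape.

\begin{lem}\label{block}
With probability $1-o(1/N)$, a block has no long coincidence and has at least $cW/N$ cut times in each of its $N$ consecutive intervals of length $W/N$. Moreover $\alpha_n\ge c$ and $\beta_{22}=\alpha_n+o(1)$. If $b\to0$, then $\beta_{jj}\to1$ for each $j$.
\end{lem}

\begin{proof}
The number $X$ of pairs $(s,t)$ with $\omega_s=\omega'_t$ has mean $W^2/n$. By \eqref{bubble},
\[
EX^2\le\frac{4W^2}n\max_x\sum_{t\le2W}(t+1)p_t(x,x)\le\frac{CW^2}n .
\]
So the blocks meet with probability at least $cW^2/n$. If they meet, taking $t$ maximal gives a pair with $\omega_s=\omega'_t$ and $\omega[1,s]\cap\omega'(t,W]=\emptyset$. For $s>L$ and $t\le W-L$, this has probability at most $1/n$ times the probability of a cut time. Hence each time is a cut time with probability at least $c$. Cut time indicators at distance at least $3L$ have covariance $O(\varepsilon_n)$. By Chebyshev's inequality, each interval has too few cut times with probability $O(\varepsilon_n+LN/W)=O(N^{-8})$. A long coincidence has probability $O(N^{-2})$. This proves the first claim.

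Restrict the count $X$ to cut times $s$ of blocks $\omega$ with these properties. Its mean is still at least $cW^2/n$, and each such $\omega_s$ lies in the core. The second moment bound gives $\alpha_n\ge c$.

By decomposing at the last visit, $\omega'$ meets a set $D$ with probability
\[
\frac1n\sum_{t=1}^W\sum_{x\in D}P_x(\text{the walk avoids $D$ at times }1,\dots,W-t).
\]
Take $D$ to be the core. Apart from the ends of the block, its vertices correspond to the times $s$ at which $\omega(s,W]$ avoids the loop erasure of $\omega[1,s]$. Thus, up to $o(1)$, $\alpha_n$ is the average over $s$ of the probability that the continuation of $\omega$ escapes and a second walk from $\omega_s$ escapes too. With probability $1-o(1)$ there is no long coincidence and there is a cut time between $s-3W/N$ and $s-L$. The lengths of the three walks are then irrelevant, so $\alpha_n=\beta_{22}+o(1)$. Finally, a failure to escape requires a coincidence between different walks at the mark, which has probability at most $C\theta_n+o(1)$.
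\end{proof}

\subsection{A Poisson limit}

For $t,R>0$ consider the following \emph{experiment}. Explore from a uniform vertex with no roots. At reading $\lceil t\rn\rceil$, declare all listed vertices to be roots. As long as the total number of readings is less than $R\rn$, explore from a new uniform vertex until a root is met, and declare all listed vertices to be roots. The experiment \emph{fails}, and stops, if a large cluster is popped. On success, let $\ell\rn$ be the total number of readings and $B$ the final set of roots. Because the order of popping is immaterial,
\begin{equation}\label{continue}
E\big[U_\lambda(A_{\lceil t\rn\rceil});\lceil t\rn\rceil\le\tau\big]=E[U_\lambda(B);\text{success}].
\end{equation}

There is a continuum experiment with parameters $\alpha>0$ and $\beta=(\beta_2,\dots,\beta_m)$. Each exploration traverses, depth first and at unit speed, a tree in which a line splits into $i$ lines at rate $\beta_i$. When the total traversed length is $\ell$, the current line is cut off at rate $\alpha\ell$, and its end is glued to a uniform point of the traversed part. Roots are declared at time $t$, and whenever a line is glued to a root, as above. The experiment fails when a gluing creates a strongly connected piece without roots that no traversed or waiting line leaves. It ends almost surely, since the gluing rate eventually dominates the splitting rate.

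\begin{lem}\label{poisson}
Suppose $\alpha_n\to\alpha$ and $\sum_j\lambda_j\beta_{ji}\to\beta_i$ for $2\le i\le m$. Then the indicator of success, together with $\ell$ on success, converges in law to its continuum counterpart. On success, the conditional probability that an independent stationary walk of $s\rn$ steps avoids $B$ is $e^{-\alpha\ell s}+o(1)$ in probability, for each $s>0$.
\end{lem}

\begin{proof}
It suffices to consider a fixed number of independent branching random walks with uniform starts, each run for a fixed multiple of $\rn$ generations. Condition on their family trees. Outside an event of arbitrarily small probability there are boundedly many marks, and their distances from one another and from the starts are of order $\rn$.

Call the ball of radius $W$ about a mark in the family tree a \emph{junction}. Cut the remaining paths into $O(N)$ blocks, separated from each other and from the junctions by gaps of length $L$. This leaves boundedly many pieces shorter than $W$. Up to total variation $O(N\varepsilon_n)=o(1)$, the blocks and junctions are independent and stationary. We may assume that all of them have the properties in Lemma~\ref{block}.

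The gaps, junctions, leftover pieces, and first and last intervals of the blocks contain $o(\rn)$ particles. Each possible long coincidence has probability at most $2/n$. So with probability $1-o(1)$, none involves these particles, and no two neighboring blocks meet. Given one block, each other block meets it with probability at most $N^{-2}$, independently. So the probability that some block meets two others is $O(1/N)$.

For each pair of blocks, record whether they meet and whether each meets the core of the other. Records of pairs with no common block are independent, and two overlapping pairs both meet with probability at most $N^{-4}$. By the Chen--Stein theorem for processes \cite{AGG}, the records are within total variation $O(N^3N^{-4})$ of an independent family. The exploration consults a record only when it enters the later block of the pair. Thus each new block meets the core of each traversed block with probability $\alpha_nN^{-2}$, independently. A block has scaled length $1/N$, so in the limit this is the continuum gluing rule.

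A coincidence that is not long cannot cross a cut time. Hence, until a large pop, the listed vertices and roots consist of the cores of the traversed blocks and $o(\rn)$ other vertices. At a junction, a walk that does not escape lands within distance $L$ of the mark in the family tree. If no walk escapes, a cluster of size $O(L)$ is popped and one line continues. If $i\ge1$ walks escape, then $i$ lines continue. This gives the splitting rates $\beta_i$.

The short arcs at a junction do not affect whether a gluing closes a cluster, since with high probability gluings are far from junctions. A cluster closed by a gluing contains a whole core and is large. All other clusters have size $O(L)$ and are small. This proves the convergence.

For the last claim, add one or two independent walks and cut them into blocks as well. This shows that the avoidance probability has limiting first and second moments $e^{-\alpha\ell s}$ and $e^{-2\alpha\ell s}$, given $\ell$.
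\end{proof}

\subsection{Tails}

\begin{lem}\label{tail}
\textup{(a)} Let $\tau$ count the readings made by an exploration or branch before it ends or pops a large cluster. Then $P(\tau>k\rn)\le Ce^{-ck}$. The same bound holds for the remaining readings after any initial history without marks. It also holds for the total number of readings in the experiment, provided $k\ge2\max(t,R)$.

\textup{(b)} Suppose $h\le\rn$ and
\begin{equation}\label{hittable}
P_x(\text{the walk meets $B$ within $h$ steps})\ge\tfrac12\quad\text{for all }x.
\end{equation}
Then a branch that pops all clusters makes at most $Ch$ readings on average.
\end{lem}

\begin{proof}
(a) We claim that, from any state, the next $3\rn$ steps contain an interruption, a large pop or the end of the exploration with probability at least $c$. Given this, survival for $k\rn$ steps requires at least $c'k$ interruptions, outside an event of exponentially small probability. The number of marks is dominated by a binomial variable with mean about $|\lambda|k$. For small $\lambda_0$, all the assertions in (a) follow from \eqref{interrupt}.

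For the claim, it suffices to show that loop erasure, started from any list and any position, removes more than $M$ vertices at once with probability at least $c$. Cut a stationary walk of $\rn$ steps into blocks. By the preceding proof, the following has probability at least some $c_0>0$: exactly one pair of blocks meet, they are not neighbors, the later one meets the core of the earlier one, and there are no other long coincidences. On this event the walk erases a large cycle.

Let $D$ be the shortest initial segment of the given list that such a walk meets with probability at least $c_0/4$, or the whole list if there is none. One vertex is met with probability $o(1)$, so $D$ is met with probability at most $c_0/4+o(1)$. If $D$ is not the whole list, then with probability at least $c_0/5$ the walk meets $D$ within $L+\rn$ steps. This cuts the list back to a part of $D$. Now wait $L$ steps. With probability at least $c_0/2$, the next $\rn$ steps realize the event above, avoid $D$, and have no long coincidence with the $L$ waiting steps. The claim follows.

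(b) Divide the steps into groups of $h$, and let $X$ be the number of groups begun, truncated at an arbitrary level. Each group contains an interruption or the end with conditional probability at least $1/2$. By \eqref{interrupt}, $EX/2\le1+(m+1)|\lambda|EX$. So $EX\le4$ for small $\lambda_0$.
\end{proof}

\section{The local factor and the global factor}\label{factors}

\subsection{The local factor}

Call the return of a branch \emph{local} if at most one mark is read and all examined particles have generation at most $2L$. A local return makes at most $2mL$ readings.

\begin{lem}\label{branch}
The following hold uniformly in $v$, $B$ and $A$, for $|A|\le CL$.
\begin{enumerate}
\item[\textup{(a)}] The sum over $t$ of $t$ times the probability of a local return in $t$ steps without a mark is at most $\theta_n|A|$. A local return with a mark has probability at most $C\theta_n|A|/\rn$.
\item[\textup{(b)}] Under \eqref{hittable}, a nonlocal return has probability at most $|A|(Ch/n+o(n^{-1/2}))$.
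\item[\textup{(c)}] A nonlocal return with no large pop and at most $M$ vertices in the final list has probability $o(|A|/\rn)$.
\end{enumerate}
\end{lem}

\begin{proof}
A return requires a particle to land in $A$. The first sum in (a) is at most $\sum_{t\le2L}tp_t(v,A)$. If a mark is read, the landing particle descends from the first mark. The expected number of pairs consisting of a mark and a descendant in $A$ of generation at most $2L$ is at most
\begin{equation}\label{pair}
\frac C{\rn}\sum_{t\le2L}tp_t(v,A)\le\frac{C\theta_n|A|}{\rn}.
\end{equation}
This proves (a).

Let $\tau$ be the number of readings, stopped in case (c) at the first large pop. In both (b) and (c), $E\tau\le C\rn$ by Lemma~\ref{tail}. We use repeatedly the following consequence of Lemma~\ref{mix}. Given the history before a particle's reading, and a set $S$ determined by that history,
\begin{equation}\label{deep}
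E\,\#\{\text{descendants in $S$ exactly $L$ generations later}\}\le3|S|/n .
\end{equation}

First consider nonlocal returns in which a particle $z$ of generation at most $L$ lands in $A$. Then $z$ descends from a first mark $y$. By \eqref{pair}, the expected number of such pairs is $O(|A|/\rn)$. Condition on the ancestral line of $z$. Another mark occurs by generation $2L$ with probability $o(1)$. If there is none, the line of some other child of $y$ passes generation $2L$ before its descendants land in $A$ or on the $O(L)$ vertices listed when it began. These descendants are independent of the conditioning. By \eqref{deep} and Lemma~\ref{tail}, such a landing has probability $O(L/\rn)=o(1)$. So these returns have total probability $o(|A|/\rn)$.

In every other nonlocal return, a particle $z$ of generation greater than $L$ lands in $A$. Its $L$th ancestor was read, so \eqref{deep} bounds the probability by $3|A|E\tau/n$. This proves (b).

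For (c), particles $z$ of generation between $L$ and $W+2L$ contribute $O(W|A|/n)$, which is negligible. Consider later generations. Let $\mathcal H$ be the event that the first $W$ readings contain no mark and leave at least $3M$ listed vertices. By Lemma~\ref{block}, $P(\mathcal H^c,\tau>W)=o(1)$. By \eqref{deep} and $E\tau^2\le Cn$, the event $\mathcal H^c$ contributes at most
\[
\frac{3|A|}nE[\tau;\mathcal H^c,\tau>W]=o(|A|/\rn).
\]

On $\mathcal H$, let $Y$ be the vertices in positions $M+1,\dots,2M$ of the list at reading $W$. The vertex in position $2M$ must be popped in a small cluster, and this must happen before anything lands in $A$. The first vertex of that cluster lies in $Y$. Hence $z$ descends from a particle $z'$ that lands in $Y$ after reading $W$. Such a landing has probability $O(LM/n+M/\rn)=o(1)$. Here the first term bounds the long coincidences up to generation $W+L$, and the second comes from \eqref{deep}. So, exactly as for $\mathcal H^c$, the particles $z$ at least $L$ generations after $z'$ contribute $o(|A|/\rn)$.

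For the remaining pairs $(z',z)$, apply \eqref{deep} to the $L$th ancestor of $z'$, which is read after time $W$. Their expected number is at most
\[
\frac C{\rn}\,E\Big[1_{\mathcal H}\sum_{y\in Y}\sum_{t\le L}p_t(y,A)\Big]\le\frac C{\rn}\cdot\frac{WL|A|}n=o(|A|/\rn),
\]
because $Y$ lies in the range of the walk between times $L$ and $W$.
\end{proof}

\begin{lem}\label{local}
There are vectors $a_n$, and quadratic forms $Q_n$ with coefficients $O(\theta_n)$, such that
\begin{equation}\label{quad}
\log Z^s_\lambda(\emptyset)-\log Z^s_0(\emptyset)=\rn\,a_n\cdot\lambda+Q_n(\lambda)+o(1).
\end{equation}
Under \eqref{hittable}, $|\log U_\lambda(B)-\log U_0(B)|\le Ch/\rn+o(1)$, uniformly in $B$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{branch} to the $j$ branches in turn. By (a) and induction, $E[|A|;\text{all returns so far are local}]\le C$. So by (c), $r^s_j(v)$ is the probability that all $j$ branches return locally, up to $o(n^{-1/2})$. Under \eqref{hittable}, part (b) gives in the same way
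\begin{equation}\label{compare}
0\le r_j(v)-r^s_j(v)\le Ch/n+o(n^{-1/2}).
\end{equation}

Local histories with two or more marks have probability $o(n^{-1/2})$: the first marked branch costs $O(n^{-1/2})$, and a further mark costs $O(L/\rn)$. A local history with $t$ unmarked readings carries the factor $(1-|\lambda|/\rn)^t=1-(1+o(1))t|\lambda|/\rn$. Therefore, by (a),
\begin{equation}\label{response}
r^s_j(v)=r^0_j(v)+\frac1{\rn}\sum_k\sigma_{jk}(v)\lambda_k+o(n^{-1/2}),
\end{equation}
uniformly in $v$ and $\lambda$, with coefficients that are $O(\theta_n)$ and independent of $\lambda$.

Also $r_1^0(v)$ is at most the probability that the walk returns to $v$ within $2L$ steps. Thus for each fixed $k$, \eqref{bubble} gives $\sum_{i\le k}r_1^0(v)^i\le\sum_{t\le2Lk}p_t(v,v)\le C$ for large $n$. Hence $r_1^0(v)\le1-c$, and the denominators in \eqref{deriv} are bounded below. Substitute \eqref{response} into \eqref{deriv} and integrate from $0$ to $\lambda$ to get \eqref{quad}. The last claim follows likewise from \eqref{compare} and $U=Z/Z^s$.
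\end{proof}

\subsection{The global factor}

\begin{lem}\label{global}
There are numbers $\zeta_n>0$, independent of $\lambda$, with the following properties.

\textup{(a)} Suppose $|B|=O(\rn)$ and, for every $s>0$, a stationary walk of $s\rn$ steps avoids $B$ with probability tending to $e^{-\rho s}$, where $\rho\ge1$. Then $U_\lambda(B)=\zeta_n\,\rho\,e^{O(1/\rho)+o(1)}$.

\textup{(b)} For every nonempty $B$, $U_\lambda(B)\le C\zeta_n(2+|B|/\rn)^C$.
\end{lem}

\begin{proof}
First take $\lambda=0$, so that clusters are cycles. Let $m_t(B)$ be the sum over $v$ of the probability that the walk from $v$ avoids $B$ and is at $v$ at time $t$. Let $m_t^s(B)$ be the part in which every erased cycle is small, and put $y_t=m_t-m_t^s$.

Add roots with probability $z$, as in Lemma~\ref{ident}(b). The argument for \eqref{deriv}, with the denominator expanded as a sum over successive returns, gives $(1-z)\,\partial_z\log Z=\sum_{t\ge1}(1-z)^tm_t(B)$. The same holds for $Z^s$ and $m^s$. Integrating over $0\le z\le1$ gives $\log U_0(B)=-\sum_ty_t(B)/t$. Define $\log\zeta_n=-\sum_te^{-t/\rn}y_t(\emptyset)/t$. Then
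\begin{equation}\label{loops}
\log\frac{U_0(B)}{\zeta_n}=\sum_{t>M}\frac{e^{-t/\rn}y_t(\emptyset)-y_t(B)}t .
\end{equation}
For $t>M$ we have $y_t(\emptyset)\le2$ and $0\le y_t(\emptyset)-y_t(B)\le t\sum_{x\in B}p_t(x,x)\le2t|B|/n$. This proves (b) for $\lambda=0$. It also shows that in (a) the terms with $t\le\delta\rn$ contribute $O(\delta)$.

For the other terms we may replace $y_t$ by $m_t$, because
\[
\sum_{t>\delta\rn}m_t^s(\emptyset)=o(\rn).
\]
To see this, split the walk from $v$ into excursions. An excursion erases only small cycles with probability at most $1-c$. It does so and is nonlocal with probability $o(n^{-1/2})$, by Lemma~\ref{branch}(c). The squared length of an excursion has expectation $O(L)$ on the event that it is local, by Lemma~\ref{branch}(a). So sequences of local excursions of total length above $\delta\rn$ contribute $O(L/(\delta^2n))$ for each $v$. Summing over $v$ proves the estimate.

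Now drop the avoidance condition on the last $L$ steps of the closed walk. This changes $m_t(B)$ by at most $2L|B|/n$. By Lemma~\ref{mix}, what remains is $1+o(1)$ times the probability that a stationary walk of $t-L$ steps avoids $B$. Hence $m_{s\rn}(B)\to e^{-\rho s}$ and $m_{s\rn}(\emptyset)\to1$. Also \eqref{hittable} holds with $h=\rn/\rho$, so $m_t(B)\le Ce^{-ct/\rn}$. Thus \eqref{loops} tends to
\[
\int_0^\infty\frac{e^{-s}-e^{-\rho s}}s\,ds=\log\rho .
\]

Lemma~\ref{local} extends (a) to all $\lambda$. For (b), take a set $B_0$ of at most $C\rn$ vertices that satisfies \eqref{hittable} with $h=\rn$. By the proof of Lemma~\ref{poisson}, a typical walk of $C\rn$ steps has such a range. Then $U_\lambda(B)\le U_\lambda(B\cup B_0)\le CU_0(B\cup B_0)$.
\end{proof}

Pass to a subsequence along which $\alpha_n\to\alpha$, $Q_n\to Q$, and the $\beta_{ji}$ and the coefficients of the $f_j$ converge. Using the limiting values, put
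\[
(\Theta\lambda)_i=\alpha^{-1/2}\sum_{j\ge i}\lambda_j\beta_{ji},\qquad2\le i\le m.
\]
By Lemma~\ref{block}, $\Theta e_2=\sqrt\alpha\,e_2$, where $e_j$ denotes a coordinate vector. If $b\to0$, then $\Theta$ is the identity and $Q=0$.

\begin{lem}\label{universal}
There is a positive function $J$, independent of the graph sequence, such that
\[
\frac1{\zeta_n\rn}\,E\sum_{t=1}^\tau U_\lambda(A_t)\longrightarrow J(\Theta\lambda).
\]
\end{lem}

\begin{proof}
By \eqref{continue}, the left side equals $\int_0^\infty E[U_\lambda(B)/\zeta_n;\text{success}]\,dt$ for every $R$. Lemmas~\ref{tail}(a) and \ref{global}(b) give uniform integrability and an integrable bound in $t$. On success $\ell\ge R$. So for large $R$, Lemmas~\ref{poisson} and \ref{global}(a) show that all limit points are within a factor $e^{O(1/R)}$ of
\[
J_R(\alpha,\beta)=\int_0^\infty E[\alpha\ell;\text{success}]\,dt\in(0,\infty),
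\]
computed in the continuum experiment. Letting $R\to\infty$ shows that the left side and $J_R$ converge to the same positive limit. Multiplying all lengths by $\sqrt\alpha$ gives $J_R(\alpha,\beta)=J_{R\sqrt\alpha}(1,\beta/\sqrt\alpha)$. Hence the limit depends only on $\beta/\sqrt\alpha=\Theta\lambda$.
\end{proof}

\section{Back to the complete graph}\label{proofs}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Take $m=k+1$ and put
\[
S_{n,j}=\frac1{\rn}\Big(\sum_v(f_j(\pi_v)-1)-na_{n,j}\Big),\qquad V_n(\lambda)=\frac1n\sum_vg_\lambda(\pi_v)^2\le C|\lambda|^2.
\]
Expand the logarithm of the product in Lemma~\ref{burn}. Then \eqref{main}, \eqref{quad} and Lemma~\ref{universal} give, for all small $\lambda\ge0$,
\begin{equation}\label{laplace}
E\exp\big(\lambda\cdot S_n-\tfrac12V_n(\lambda)\big)\longrightarrow e^{Q(\lambda)}J(\Theta\lambda)/J(0).
\end{equation}
In particular $e^{\lambda\cdot S_n}$ is uniformly integrable once $\lambda_0$ is halved.

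We identify $J$ by applying this to $K_n$, for which $b\to0$. By \eqref{classical}, $S_n-\kappa_n\Rightarrow Y$ for some deterministic vectors $\kappa_n$, where
\[
Y_j=j(j-1)\int_0^1(1-x)^{j-2}\ex(x)\,dx .
\]
Also $V_n(\lambda)$ tends in probability to $V_*(\lambda)=\int_0^1\big(\sum_j\lambda_j(j(1-x)^{j-1}-1)\big)^2dx$. The limit in \eqref{laplace} is finite and positive on each coordinate axis, so $\kappa_n$ is bounded. Hence, for a fixed vector $\kappa$ and all small $\lambda\ge0$,
\begin{equation}\label{J}
J(\lambda)/J(0)=e^{\kappa\cdot\lambda-V_*(\lambda)/2}\,Ee^{\lambda\cdot Y}.
\end{equation}

Return to the given sequence, shrinking $\lambda_0$ so that \eqref{J} applies at $\Theta\lambda$. The upper tails of $S_n$ are tight by \eqref{laplace}. For the lower tails, Jensen's inequality gives, for small $s>0$,
\[
(1-e^{-1})P(S_{n,j}\le-1/s)\le Ee^{sS_{n,j}^+}-Ee^{sS_{n,j}}\le C^s-Ee^{sS_{n,j}} .
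\]
By \eqref{laplace} and \eqref{J}, the right side tends to zero as $n\to\infty$ and then $s\to0$. So $S_n$ is tight.

This argument applies for every $m$. Now $g_\lambda^2$ is a linear combination of $1,f_2,\dots,f_{2m-1}$ with bounded coefficients. Therefore, along a further subsequence, $V_n$ tends in probability to a deterministic quadratic form $V$, and $S_n\Rightarrow S$. For small $\lambda\ge0$,
\begin{equation}\label{limit}
Ee^{\lambda\cdot S}=e^{\kappa\cdot\Theta\lambda+\Gamma(\lambda)/2}\,Ee^{\Theta\lambda\cdot Y},\qquad\Gamma(\lambda)=2Q(\lambda)+V(\lambda)-V_*(\Theta\lambda).
\end{equation}

It remains to show that $\Gamma$ is nonnegative definite. Write $\Gamma=\Gamma_+-\Gamma_-$ with both forms nonnegative, and let $\xi_\pm$ be independent centered Gaussian vectors with these covariances. The Laplace transforms of $S+\xi_-$ and $\Theta^{\mathsf T}(Y+\kappa)+\xi_+$ agree on an open set, so their laws agree. Since $Y$ has all exponential moments, \eqref{limit} holds for all real $\lambda$.

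The logarithm of \eqref{limit} is convex. Its Hessian at $\lambda=-se_2$ is $\Gamma$ plus the covariance of $\Theta^{\mathsf T}Y$ under the law tilted by $e^{-s\sqrt\alpha Y_2}$. We have $0\le Y_j\le m^2Y_2$, and $0$ is in the support of $Y_2$. So this covariance tends to zero as $s\to\infty$, and $\Gamma\ge0$.

Thus, up to a constant, $S$ is $\Theta^{\mathsf T}Y$ plus an independent Gaussian vector. The limits of $f_2,\dots,f_m$ form a basis of $\mathcal P_k$. Theorem~\ref{thmB} follows, with
\[
Tf_j=\alpha^{-1/2}\sum_{i=2}^j\beta_{ji}\,i(1-x)^{i-1}.
\]

If $b\to0$, then $f_j\to j(1-x)^{j-1}$, $T$ and $\Theta$ are identity maps, and $Q=0$. Also $a_n=O(\theta_n)\to0$ for every $m$. So the empirical moments of $\pi_v/d$ tend to those of the uniform law, and $V=V_*$. Hence $\Gamma=0$. The limit does not depend on the subsequence, which proves Theorem~\ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
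Up to a deterministic shift, $S_{n,2}=2(1-\eta)\area(\pi)/(d\rn)$. So it suffices to compute $\alpha$ and to show that $\Gamma(e_2)=0$. In this proof $k=d-1$.

Repeating the proof of \eqref{bubble} with a third power gives $\sum_{t\le h}t^2p_t(x,x)=O(\gamma^{-3}+h^3/n)$. Summing over dyadic ranges, $\sum_{t_0\le t\le2L}tp_t(x,y)=O(1/t_0)+o(1)$. Thus the sums over histories that define the coefficients in \eqref{response} have uniformly small tails. These coefficients, averaged over $v$, and also $\beta_{22}$, converge to their values on the $d$-regular tree.

On the tree, the loop erasure of the past is a ray. The first walk escapes from it with probability $\frac kd(1-\frac1k)$. The second escapes from the resulting line with probability $\frac{k-1}d(1-\frac1k)$. Hence
\[
\alpha=\frac{(k-1)^3}{d^2k}.
\]

Next let marks have two arcs and probability $z=\lambda_2/\rn$. Let $x(z)$ be the probability that a given neighbor of the root $v$ reaches no root but $v$. We compute to first order in $z$, on a tree truncated by roots at a depth that tends to infinity. The subtrees are independent. So, with $\psi(y)=(1-z)y+zy^2$ and $X\sim\mathrm{Bin}(k,x)$,
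\[
x=\frac{E\psi((X+1)/d)-E\psi(X/d)}{1-E\psi(X/d)}.
\]
Here $x(0)=1/k$, and differentiation gives $x'(0)=-(k-1)/k^2$. At $v$ itself, $r_j=E(X'/d)^j$ with $X'\sim\mathrm{Bin}(d,x)$. The summand in \eqref{deriv} is therefore $y/(1+zy)$ with $y=kx/d$. Its value and derivative at $z=0$ are
\[
a_2=\frac1d,\qquad2Q(e_2)=-\frac{k-1}{kd}-\frac1{d^2}=-\frac{k^2+k-1}{d^2k}.
\]

At $z=0$ we also have $r_3=(5k-1)/(d^2k^2)$. The empirical mean of $f_j$ tends to $1+a_j=(1-r_j)/(1-r_1)$. The limiting polynomials satisfy $(f_2-1)^2=\frac43f_3-2f_2+1-\frac1{3d^2}$, which gives
\[
V(e_2)=\frac{k^3+6k-4}{3d^2k}.
\]
Finally $V_*(\Theta e_2)=\alpha/3$, so
\[
3d^2k\,\Gamma(e_2)=-3(k^2+k-1)+(k^3+6k-4)-(k-1)^3=0 .
\]
The Gaussian part vanishes, and the limit of the area is $d\sqrt\alpha\int\ex$.
\end{proof}

\section{Some open problems}\label{open}

When $b\to0$, does the centered empirical process converge uniformly? This would carry the maximum discrepancy law of \cite{DH} over to the hypercube. Extra arcs produce only polynomial test functions, so another tightness argument is needed.

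Is the condition $b\to0$ necessary in Theorem~\ref{thmA}, say for transitive graphs of growing degree? When $\gamma$ is of order $n^{-1/2}$, a large cluster no longer has time to mix, and we expect limit laws that depend on the geometry of $G$.

In Theorem~\ref{thmC} the Gaussian part disappears through an exact cancellation. It would be interesting to characterize all high-dimensional sequences on which the area has a pure Airy limit.

\end{document}
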